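\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Contention Resolution from One Sample: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random-order contention resolution scheme (ROCRS) for the $k$-uniform matroid
sees independently active elements in random order and keeps at most $k$ of
them. Dughmi, Livanos and Nuti recently proved that, for every $k$, one sample
per element is enough to keep each active element with the optimal probability
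$1-e^{-k}k^k/k!$. One of their two proofs rests on Hoeffding's extremal theorem
for sums of Bernoulli variables, and the other on a long comparison with the
Poisson distribution.

We give a short, self-contained proof of this theorem. We replace the coin in
their Almost-Greedy scheme by a random cutoff. For every realization of the
active set, the acceptance probability of an element is then at least
$1-e^{-k}k^k/k!$ plus a sum of terms of mean zero, so the theorem follows by
taking expectations.
\end{abstract}

\medskip
\noindent{\small\textbf{Keywords:} contention resolution; random order; samples;
Stein--Chen equation.}

\section{Introduction}

Contention resolution schemes~\cite{crs} round a random set that is feasible on
average to a subset that is always feasible. They protect each element
separately: in a \emph{$c$-balanced} scheme, every active element survives with
probability at least $c$. Suppose that at most $k$ elements may be kept. If the
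activation probabilities are known, the best possible balance is
\[
    \gamma_k := 1-e^{-k}\frac{k^k}{k!},
\]
both offline~\cite{crs,yan} and when the elements arrive in random
order~\cite{arnosti-ma,lee-singla}.

Dughmi, Livanos and Nuti~\cite[Theorem~4.1]{dln} showed that a random-order
scheme can attain $\gamma_k$ without knowing these probabilities, given a single
sample of each element. They prove this twice, using two different schemes. Both
proofs express the balance through a sum of independent Bernoulli variables and
then show that a Poisson variable is the worst case. The functions being
averaged are neither convex nor concave, which makes the second step the hard
one. This leads to our question:

\medskip
\emph{Can the scheme be chosen so that no search for the worst-case distribution
is needed?}

\subsection{Results and Techniques}

We show that it can. Theorem~\ref{thm:main} gives a single-sample
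$\gamma_k$-balanced ROCRS for all $n$, all $k$, and all activation probabilities
with sum at most $k$. Its proof uses no outside result. The scheme is also
monotone, as are those of~\cite{dln} (Appendix~\ref{app:monotone}).

\paragraph{Single-item.}
For $k=1$, scatter a $\Poi(1)$ number of markers among the arrivals. Take the
first active element, unless its sample is active and some marker is still to
come. In that case, take the second active element.

\paragraph{General $k$.}
The Almost-Greedy scheme of~\cite{dln} takes the first $k$ active elements,
except that, if the $k$-th has an active sample, it is passed over with
probability $k/(2k+1)$. We pass it over when it has an active sample and arrives
before a random cutoff. Thus our theorem concerns a variant of their scheme, and
unlike theirs it makes use of $n$, which the model provides.

The point of the change is that the $k$-th active element tends to arrive
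earlier when more elements are active. A cutoff therefore lets the skipping
probability grow with the total number of active elements, although the scheme
does not yet know that number. With the right cutoff, the guarantee reduces to
one pointwise inequality, \eqref{eq:pointwise} below.

This removes three parts of the shorter proof in~\cite{dln}: the appeal to
Hoeffding's theorem~\cite[Theorem~5]{hoeffding}, the passage from binomial to
Poisson variables, and the reduction to total mass exactly $k$, which goes
through a separate proof of monotonicity. In their place we need only the term-by-term
monotonicity and the one-step recursions of two series.

\subsection{Additional Discussion of Related Work}

\paragraph{Contention Resolution.}
The closest work is~\cite{dln}. The idea of letting a sample decide between the
$k$-th and $(k+1)$-st active elements is theirs, as is the rank count behind
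\eqref{eq:rank}. Their second proof also uses a pointwise bound by a mean-zero
variable, as one step of its Poisson comparison~\cite[Lemma~B.1]{dln}. Their
results on adversarial arrivals are not treated here.

Random-order schemes were introduced by Adamczyk and
W{\l}odarczyk~\cite{rocrs}. For known probabilities, Lee and
Singla~\cite{lee-singla} give a single-item scheme that discards elements at a
time-dependent rate. The offline schemes of Feige and
Vondr\'ak~\cite{feige-vondrak} and of Kashaev and
Santiago~\cite{kashaev-santiago} shift acceptance probability away from the
elements most likely to be active, and their analyses use a cancellation like
the one that ends our proof. Results of Arnosti and Ma~\cite{arnosti-ma}, which
build on an extension of Hoeffding's work, imply that the greedy rule is
$\gamma_k$-balanced for $k\ge5$. For $k\le4$, samples are
necessary~\cite[Section~5.1]{dln}.

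\paragraph{Poisson Approximation.}
Identity~\eqref{eq:stein} is the Stein--Chen equation~\cite{chen}. The two
monotone ratios with which we solve it are standard tools in that
subject~\cite[Chapter~1]{bhj}. Our contribution is to realize the solution as
the skipping probability of an online rule.

\section{Preliminaries}

We work in the model of~\cite{dln}. Let $n,k\ge1$ be integers, and let
$p\in[0,1]^n$ satisfy $\sum_j p_j\le k$. Each element $j\in[n]$ has an activation
$X_j\sim\Ber(p_j)$ and a sample $Y_j\sim\Ber(p_j)$, and these $2n$ variables are
independent. Element $j$ is \emph{online-active} if $X_j=1$ and
\emph{sample-active} if $Y_j=1$. We write $W$ for the set of online-active
elements, and $W+j$, $W-j$ for $W\cup\{j\}$, $W\setminus\{j\}$.

A \emph{single-sample ROCRS} is given $n$, $k$ and the samples, but not $p$. The
elements then arrive in an independent, uniformly random order. When $j$ arrives,
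the scheme sees $X_j$ and must accept or reject $j$ for good. It may accept only
online-active elements, and at most $k$ of them. For $p_i>0$, let
\[
    C_i := \Pr[i\text{ is accepted}\mid X_i=1].
\]
The scheme is \emph{$c$-balanced} if $C_i\ge c$ for all such $p$ and $i$.

Throughout, $Z\sim\Poi(k)$ and $q_m:=\Pr[Z=m]=e^{-k}k^m/m!$. Note that
$q_{k-1}=q_k=1-\gamma_k$.

\section{General \texorpdfstring{$k$}{k}}

Our scheme is Algorithm~\ref{alg:cutoff}. It draws its cutoff $T$ before the
first arrival, independently of everything else. The first $T$ arrivals are
called \emph{early}.

\begin{algorithm}[ht]
\caption{The Cutoff-Greedy algorithm.}
\label{alg:cutoff}
\begin{algorithmic}[1]
\Require $Y_1,\dots,Y_n$
\State Draw $Z\sim\Poi(k)$. If $Z<k-1$, set $T\gets n$.
\State Otherwise, let $r=Z-k+1$ and place markers in a uniformly random set of
$r$ out of $n+r$ slots. The other slots represent the $n$ arrivals, in order.
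Let $T$ be the number of arrivals before the last marker, with $T=0$ if $r=0$.
\State Accept the first $k$ online-active elements, with one exception. If the
$k$-th is both early and sample-active, \emph{skip} it and accept the
$(k+1)$-st instead, if there is one.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $n,k\ge1$, and let $p\in[0,1]^n$ be any vector with $\sum_jp_j\le k$.
Algorithm~\ref{alg:cutoff} accepts at most $k$ elements, and every $i$ with
$p_i>0$ has
\[
    C_i\ge 1-e^{-k}\frac{k^k}{k!}.
\]
\end{theorem}

The following lemma, which does not involve $p$, contains all we need to know
about the cutoff. We prove it in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:cutoff}
There is a function $g:\{0,1,2,\dots\}\to[0,\infty)$ with these properties.
\begin{enumerate}
\item[(a)] Given $W$ with $|W|=m\ge k$, the $k$-th online-active element is
early with probability $m\,g(m)$.
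\item[(b)] $g(m)$ is non-decreasing for $m\le k$, and $m\,g(m)$ is
non-decreasing for $m\ge k$.
\item[(c)] For every $m\ge1$,
\begin{equation}\label{eq:stein}
    \min\{1,k/m\}=\gamma_k+k\,g(m)-(m-1)\,g(m-1).
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{The Main Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm accepts at most $k$ elements by construction. Fix $i$ and
condition on the online-active set $W\ni i$. Let $m=|W|$ and
$\sigma=\sum_{j\in W-i}p_j$, and let $P_i(W)$ be the conditional probability
that $i$ is accepted.

Without skipping, $i$ would be accepted with probability $\min\{1,k/m\}$.
Suppose that $m\ge k$. Whether the $k$-th element of $W$ is early depends only
on $T$ and on the set of positions that $W$ occupies. It is therefore
independent of the relative order of $W$ and of the samples. By~(a), each
$j\in W$ is skipped with probability $\frac1m\cdot p_j\cdot m\,g(m)=p_j\,g(m)$.
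If this happens and $m>k$, each of the other $m-1$ elements of $W$ is equally
likely to replace it. Hence
\begin{equation}\label{eq:rank}
    P_i(W)=\min\{1,k/m\}-p_i\,g(m)\,\one_{\{m\ge k\}}
           +\sigma\,\frac{g(m)}{m-1}\,\one_{\{m>k\}},
\end{equation}
where the last term is read as zero if $m\le k$.

By~(b), the difference $g(m-1)-g(m)$ is at most $0$ when $m\le k$, and at most
$g(m)/(m-1)$ when $m>k$. Since $g\ge0$, we obtain
\begin{align}
    P_i(W)
    &\ge \min\{1,k/m\}-p_i\,g(m)+\sigma\bigl(g(m-1)-g(m)\bigr) \nonumber\\
    &= \gamma_k+(k-p_i-\sigma)\,g(m)-(m-1-\sigma)\,g(m-1) \nonumber\\
    &\ge \gamma_k+\sum_{j\notin W}p_j\,g(m)-\sum_{j\in W-i}(1-p_j)\,g(m-1)
       \nonumber\\
    &= \gamma_k+\sum_{j\ne i}(p_j-X_j)\,g(|W-j|), \label{eq:pointwise}
\end{align}
where the second line uses \eqref{eq:stein} and the third uses
$\sum_jp_j\le k$.

Now average over $W$, conditional on $X_i=1$. For $j\ne i$, the variable $X_j$
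has mean $p_j$ and is independent of $|W-j|$. Every summand in
\eqref{eq:pointwise} thus has mean zero, and $C_i\ge\gamma_k$.
\end{proof}

\subsection{The Cutoff Lemma}\label{sec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Let $L_0=0$ and, for $m\ge1$, let
\begin{align*}
    L_m&:=\frac{\Pr[Z<m]}{q_{m-1}}
        =1+\frac{m-1}{k}+\frac{(m-1)(m-2)}{k^2}+\cdots,\\
    U_m&:=\frac{\Pr[Z\ge m]}{q_m}
        =1+\frac{k}{m+1}+\frac{k^2}{(m+1)(m+2)}+\cdots,
\end{align*}
where the first series has $m$ non-zero terms. Define
\[
    g(m):=\begin{cases}
        q_kL_m/k, & 0\le m\le k,\\
        (1-q_kU_m)/m, & m\ge k.
    \end{cases}
\]
At $m=k$ both expressions equal $\Pr[Z<k]/k$, because $q_{k-1}=q_k$. Term by
term, $L_m$ increases and $U_m$ decreases with $m$. This gives~(b), and then
$g\ge0$ because $g(0)=0$.

For~(c), the series show that $L_m=1+\frac{m-1}{k}L_{m-1}$ and
$U_{m-1}=1+\frac km U_m$. Therefore,
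\[
    k\,g(m)-(m-1)\,g(m-1)=
    \begin{cases}
        q_k\bigl(L_m-\frac{m-1}{k}L_{m-1}\bigr)=q_k, & 1\le m\le k,\\[3pt]
        \frac km-1+q_k\bigl(U_{m-1}-\frac kmU_m\bigr)=\frac km-1+q_k, & m>k.
    \end{cases}
\]
Adding $\gamma_k=1-q_k$ gives \eqref{eq:stein}.

For~(a), the $k$-th element of $W$ fails to be early exactly when $Z=k-1+r$ for
some $r\ge0$ and all $r$ markers precede it. Given $r$, the markers and the
elements of $W$ appear in uniformly random relative order. All markers precede
the $k$-th element of $W$ exactly when they lie in the first $k-1+r$ of these
$m+r$ places. So the probability that this element is not early is
\[
    \sum_{r\ge0}q_{k-1+r}\,\frac{\binom{k-1+r}{r}}{\binom{m+r}{r}}
    =q_{k-1}\sum_{r\ge0}\frac{k^r\,m!}{(m+r)!}
    =q_kU_m=1-m\,g(m). \qedhere
\]
\end{proof}

\begin{remark}
The construction is found by reading the lemma backwards.
Equation~\eqref{eq:stein} determines $g(1),g(2),\dots$ one after another, and
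the number of markers is then chosen so that~(a) holds term by term.
\end{remark}

\section*{AI Disclosure Statement}

This paper, including its proofs, was produced by an AI system (Claude).

\appendix
\section{Monotonicity}\label{app:monotone}

A scheme is \emph{monotone} if $P_i(W)\ge P_i(W')$ whenever
$i\in W\subseteq W'$. Here the probabilities are over the samples, the arrival
order and the scheme's own randomness. Theorem~\ref{thm:main} does not rely on
this property, but applications to submodular maximization do~\cite{crs}.

\begin{proposition}
The Cutoff-Greedy algorithm is monotone.
\end{proposition}

\begin{proof}
It is enough to compare $W$ with $W+\ell$ for $\ell\notin W$. Let $m=|W|$ and
$\sigma=\sum_{j\in W-i}p_j$. If $m<k$, then $P_i(W)=1$, so assume $m\ge k$.
Write $\theta_m=m\,g(m)$. Lemma~\ref{lem:cutoff} gives
$0\le\theta_m\le\theta_{m+1}\le1$, and hence
$(m+1)\theta_m-m\theta_{m+1}\le1$. Apply \eqref{eq:rank} to both sets, and drop
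its non-negative last term in the case of $W$. This yields
\begin{align*}
    m(m+1)\bigl(P_i(W)-P_i(W+\ell)\bigr)
    &\ge k-p_i\bigl((m+1)\theta_m-m\theta_{m+1}\bigr)
          -\theta_{m+1}(\sigma+p_\ell)\\
    &\ge k-p_i-\sigma-p_\ell\ge0. \qedhere
\end{align*}
\end{proof}

\end{document}
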